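\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\af}{\mathbb A_f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathfrak T}
\newcommand{\rhat}{\hat R}

\begin{document}

\title[A short computation of $\Prim\cT[R]$]{A short computation of the primitive ideal space of the affine Toeplitz algebra of a number field}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Echterhoff and Laca: for the ring of integers $R$ of a number field, the primitive ideal space of the Toeplitz algebra $\cT[R]$ of $R\rtimes R^\times$ is the power set of the set of primes of $R$, with the power-cofinite topology. The proof rests on the formula $E(t)=\lim_n v_n^*tv_n$, where $E$ is the canonical conditional expectation and $v_n$ is the isometry attached to the affine map $z\mapsto n!+(1+(n!)^2)z$. The formula shows that $E$ maps every closed ideal into itself, and it takes the place of the general theory of essentially free actions. The remaining work is one application of the density of the field in its finite adeles.
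\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, with ring of integers $R$ and set of nonzero prime ideals $\cP$. Cuntz, Deninger and Laca \cite{CDL} studied the Toeplitz algebra $\cT[R]$ of the affine semigroup $R\rtimes R^\times$, and realized it as a full corner in the crossed product of an adelic space $\Omega$ by the group $K\rtimes K^*$. Echterhoff and Laca \cite[Theorem~3.6]{EL} then proved that inducing from points of $\Omega$ with trivial stabilizer gives a homeomorphism of the power set $2^\cP$, in the power-cofinite topology, onto $\Prim\cT[R]$. Our aim is to prove their theorem, with the same parametrization, by a direct argument.

The original proof identifies the primitive ideal space with a quasi-orbit space. For this it uses Sierakowski's theorem on exact, essentially free actions \cite{Sier}, which builds on \cite{Ren,AS}, and Green's results on quasi-orbits \cite{Green}, including a Baire category argument. The quasi-orbits are then found from a description of orbit closures that uses the existence of primes in every ideal class. Li extended the theorem to a large class of Krull rings \cite{Li2}, by a close analysis of the spectrum of the diagonal subalgebra. Bruce extended it to congruence monoids \cite[\S7]{Bruce}, with a theorem of Sims and Williams on groupoid C*-algebras \cite{SW} as the general tool.

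We use instead the single sequence
\[
g_n=\bigl(n!,\ 1+(n!)^2\bigr)\in R\rtimes R^\times .
\]
Modulo any nonzero ideal, $g_n$ is eventually the identity. On the other hand, for $g\ne1$ the translation part of $g_n^{-1}gg_n$ is eventually nonzero and tends to zero in the archimedean sense, so it eventually lies outside any given fractional ideal. Compression by the corresponding isometries therefore preserves the diagonal in the limit and kills everything else. This gives a formula for the conditional expectation that is valid in all quotients at once, so the ideals can be classified without looking at stabilizers.

Recovering an expectation by compression is an idea of Cuntz \cite{Cuntz}; see \cite[\S V.4]{Dav} for the version with isometries in $\mathcal O_n$. For affine semigroups, compressions by small projections, chosen to suit a given element, appear in \cite[\S3.2]{CL} and \cite[\S4]{CDL}, and related choices of semigroup elements underlie the proofs of pure infiniteness in \cite[\S8.2]{CEL} and \cite[\S6]{Li2}. What we add is the explicit sequence and its use to obtain the whole ideal structure.

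The formula and its consequence for ideals are proved in \S2 for a general transformation group. In \S3 we apply them to $\Omega$, determine the invariant open sets, and read off the theorem. The realization of $\cT[R]$ as a corner is part of the statement and is taken from \cite{CDL}. The only other C*-algebraic results we quote are the faithfulness of the expectation for amenable groups and the invariance of $\Prim$ under passage to full corners.

\section{The ideals of crossed products by actions with a displacing sequence}

Throughout this section a discrete amenable group $G$ acts on a locally compact Hausdorff space $\Omega$, and all ideals are closed and two-sided. The crossed product $B=C_0(\Omega)\rtimes G$ is densely spanned by the elements $hU_g$ with $h\in C_0(\Omega)$ and $g\in G$, where $U_g^*hU_g=h\circ g$. The canonical conditional expectation $E\colon B\to C_0(\Omega)$ is given by $E(h)=h$ and $E(hU_g)=0$ for $g\neq1$. It satisfies $E(U_g^*tU_g)=E(t)\circ g$.

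Amenability enters through the following textbook fact \cite[Proposition~4.1.9 and Theorem~4.2.6]{BO}: for every locally compact Hausdorff $G$-space $Y$, the canonical expectation $E_Y$ on the full crossed product $C_0(Y)\rtimes G$ is \emph{faithful}, that is, $E_Y(t^*t)=0$ implies $t=0$. (For $G=K\rtimes K^*$ this can be seen directly, because $E_Y$ is obtained by averaging over the compact dual of $K^*$ and then over that of $K$.)

Suppose that $X\subseteq\Omega$ is a compact open set with $GX=\Omega$, and let $p\in C_0(\Omega)$ be its characteristic function. We call a sequence $(g_n)$ in $G$ \emph{displacing} for $X$ if
\begin{enumerate}
\item[(a)] $h\circ g_n\to h$ uniformly on $X$, for every $h\in C_0(\Omega)$;
\item[(b)] for every $g\neq1$, we have $gg_nX\cap g_nX=\emptyset$ for all large $n$.
\end{enumerate}

\begin{lemma}\label{formula}
Let $(g_n)$ be displacing for $X$ and put $v_n=U_{g_n}p$. Then $v_n^*tv_n\to pE(t)$ in norm for every $t\in B$.
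\end{lemma}

\begin{proof}
The maps involved are linear contractions, so we may take $t=hU_g$. With $\gamma=g_n^{-1}gg_n$ we have
\[
v_n^*tv_n=p\,(h\circ g_n)\,U_\gamma\, p=(h\circ g_n)\,\mathbf 1_{X\cap\gamma X}\,U_\gamma .
\]
If $g=1$, this tends to $ph$ by (a). If $g\ne1$, it is eventually $0$ by (b).
\end{proof}

\begin{proposition}\label{ideals}
If there is a displacing sequence for $X$, then every ideal $J$ of $B$ is generated by $C_0(W)$ for some invariant open set $W\subseteq\Omega$.
\end{proposition}

\begin{proof}
The intersection $J\cap C_0(\Omega)$ is an invariant ideal of $C_0(\Omega)$, so it equals $C_0(W)$ with $W$ open and invariant. Put $Y=\Omega\setminus W$. By the universal property of the full crossed product, the ideal generated by $C_0(W)$ is the kernel of the restriction map $q\colon B\to C_0(Y)\rtimes G$. So it suffices to show that $q(t)=0$ for $t\in J$.

Let $g\in G$. Lemma~\ref{formula}, applied to $U_g^*t^*tU_g\in J$, shows that $p\cdot(E(t^*t)\circ g)$ lies in $J$, hence in $C_0(W)$. Thus $E(t^*t)$ vanishes on $g(X\cap Y)=gX\cap Y$. These sets cover $Y$, so
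\[
E_Y\bigl(q(t)^*q(t)\bigr)=E(t^*t)|_Y=0,
\]
and $q(t)=0$ by faithfulness.
\end{proof}

For $\omega\in\Omega$, the representation $\pi_\omega$ of $B$ induced from evaluation at $\omega$ acts on $\ell^2(G)$ by
\[
\pi_\omega(h)\delta_\gamma=h(\gamma\omega)\delta_\gamma,\qquad \pi_\omega(U_g)\delta_\gamma=\delta_{g\gamma}.
\]
We record two standard properties.

\begin{lemma}\label{induced}
If $W$ is open and invariant, then $C_0(W)\subseteq\ker\pi_\omega$ if and only if $\omega\notin W$. If $\omega$ has trivial stabilizer, then $\pi_\omega$ is irreducible.
\end{lemma}

\begin{proof}
The first claim is immediate from the formula for $\pi_\omega(h)$. If the stabilizer is trivial, the points $\gamma\omega$ are distinct, so an operator commuting with $\pi_\omega(C_0(\Omega))$ is diagonal. A diagonal operator commuting with all translations is scalar.
\end{proof}

\section{Invariant open sets, stabilizers, and primitive ideals for the adelic space}

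Let $K_P$ and $R_P$ be the completions of $K$ and $R$ at $P\in\cP$, let $\af$ be the ring of finite adeles, and let $\rhat=\prod_PR_P$. The compact open subgroups $m\rhat$, for integers $m\geq1$, form a neighborhood basis at $0$. We have $\af=\bigcup_m m^{-1}\rhat$ and $K\cap\rhat=R$. By the Chinese remainder theorem $R$ is dense in $\rhat$, so $K$ is dense in $\af$. So is $K^*$, because $\af$ has no isolated points.

From now on $\Omega$ is the space $\Omega_{\af}$ of \cite[\S5]{CDL}. It is the quotient of $\af\times\af$ whose points $\omega_{r,a}$ are subject to
\[
\omega_{r,a}=\omega_{s,b}\iff a\rhat^*=b\rhat^*\ \text{ and }\ r-s\in a\rhat .
\]
It is locally compact and Hausdorff. The solvable, hence amenable, group $G=K\rtimes K^*$ acts on it by $(x,k)\,\omega_{r,a}=\omega_{x+kr,\,ka}$. The set $X=\{\omega_{r,a}:r,a\in\rhat\}$ is compact and open, and clearing denominators shows that $GX=\Omega$. In the notation of \S2, Propositions~5.1 and~5.2 of \cite{CDL} identify $\cT[R]$ with the full corner $pBp$.

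\begin{lemma}\label{sequence}
The sequence $g_n=(n!,\,1+(n!)^2)$, $n\geq1$, is displacing for $X$.
\end{lemma}

\begin{proof}
Write $N=n!$ and $c=1+N^2$, so that $g_n\omega_{r,a}=\omega_{N+cr,\,ca}$.

(a) For $r,a\in\rhat$, the pair $(N+cr,ca)$ is congruent to $(r,a)$ modulo $N\rhat\times N\rhat$, and these subgroups shrink to $0$. It remains to note that $(r,a)\mapsto h(\omega_{r,a})$ is uniformly continuous on the compact group $\rhat\times\rhat$.

(b) Let $g=(x,k)\neq(0,1)$, choose an integer $d\geq1$ with $dk\in R$, and put
\[
y_n=\frac{d\,\bigl(x+(k-1)N\bigr)}{1+N^2}\in K .
\]
The coordinates of $y_n$ with respect to a $\Z$-basis of $R$ tend to $0$, and $y_n=0$ for at most one $n$. Hence $y_n\notin R$ for all large $n$. But if $gg_n\omega_{r,a}=g_n\omega_{s,b}$ with $r,a,s,b\in\rhat$, then
\[
x+k(N+cr)-(N+cs)\in c\rhat .
\]
Multiplying by $d/c$ gives $y_n\in K\cap\rhat=R$.
\end{proof}

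The set $Z(\omega_{r,a})=\{P\in\cP:a_P=0\}$ is well defined and constant on orbits. So for every finite $F\subseteq\cP$ the set
\[
W_F=\{\omega\in\Omega:Z(\omega)\cap F=\emptyset\}=\{\omega_{r,a}:a_P\ne0\text{ for all }P\in F\}
\]
is open and invariant. The next lemma replaces the computation of orbit closures and of the quasi-orbit topology in \cite[Lemmas~3.1 and~3.2]{EL}. Approximation arguments of this kind are used for multiplicative actions in \cite[\S2]{LR} and \cite{BT}.

\begin{lemma}\label{open}
Every invariant open set $W\subseteq\Omega$ is a union of sets $W_F$.
\end{lemma}

\begin{proof}
Let $\omega_{s,b}\in W$. Choose $m\geq1$ such that $\omega_{s',b'}\in W$ whenever $s'-s$ and $b'-b$ lie in $m\rhat$. The set $F=\{P:b_P\notin mR_P\}$ is finite, and $\omega_{s,b}\in W_F$. We show that $W_F\subseteq W$.

Let $\omega_{r,a}\in W_F$. The open set $\{z\in\af:za-b\in m\rhat\}$ is nonempty: take $z_P=b_P/a_P$ for $P\in F$ and $z_P=0$ otherwise. By density it contains some $k\in K^*$. By density again there is $x\in K$ with $x+kr-s\in m\rhat$. Then $(x,k)\,\omega_{r,a}\in W$, and so $\omega_{r,a}\in W$.
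\end{proof}

The following statement is \cite[Lemma~3.4]{EL}. We borrow from there the device of splitting an infinite set of primes in two, and use it to treat all cases together.

\begin{lemma}\label{free}
Each $A\subseteq\cP$ equals $Z(\omega)$ for some $\omega\in\Omega$ with trivial stabilizer.
\end{lemma}

\begin{proof}
Choose $a\in\prod_PPR_P$ with $a_P=0$ exactly for $P\in A$. Choose $r\in\{0,1\}^\cP\subseteq\rhat$ taking both values infinitely often. If $(x,k)$ fixes $\omega_{r,a}$, then $x+(k-1)r_P\in PR_P$ for all $P$. A nonzero element of $K$ lies in $PR_P$ for only finitely many $P$. So the primes with $r_P=0$ give $x=0$, and then those with $r_P=1$ give $k=1$.
\end{proof}

The \emph{power-cofinite topology} on $2^\cP$ has as a basis the sets $\{A:A\cap F=\emptyset\}$ with $F\subseteq\cP$ finite. The \emph{compression} of a representation $\pi$ of $B$ on $H$ is the representation $\pi|_{pBp}$ of $\cT[R]$ on $\pi(p)H$. Since $p$ is full, compression induces a homeomorphism of $\Prim B$ onto $\Prim\cT[R]$; this is a standard instance of Morita equivalence, see \cite[Lemma~2.7]{LR}.

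\begin{theorem}[Echterhoff--Laca]\label{main}
For $A\subseteq\cP$, choose $\omega\in\Omega$ with trivial stabilizer and $Z(\omega)=A$, and let $I_A$ be the kernel of the compression of $\pi_\omega$ to $\cT[R]$. Then $I_A$ does not depend on the choice of $\omega$, and $A\mapsto I_A$ is a homeomorphism from $2^\cP$, with the power-cofinite topology, onto $\Prim\cT[R]$.
\end{theorem}

\begin{proof}
It is enough to prove the corresponding statement for $B$ and the ideals $J_A=\ker\pi_\omega$, which are primitive by Lemma~\ref{induced}. Write $D_F=C_0(W_F)$. By Proposition~\ref{ideals}, Lemmas~\ref{sequence} and~\ref{open}, and a partition of unity,
\begin{equation}\label{generated}
\text{every ideal of $B$ is generated by the algebras $D_F$ that it contains.}
\end{equation}
By Lemma~\ref{induced},
\begin{equation}\label{test}
D_F\subseteq J_A\iff A\cap F\neq\emptyset .
\end{equation}
Hence $J_A$ depends only on $A$. Taking $F$ to be a singleton shows that $J_A$ determines $A$.

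For surjectivity, let $\rho$ be an irreducible representation of $B$ on $H$, and put $A=\{P:\rho(D_{\{P\}})=0\}$. If $F$ contains some $P\in A$, then $D_F\subseteq D_{\{P\}}\subseteq\ker\rho$. Suppose instead that $A\cap F=\emptyset$. For $P\in F$, the closed span of $\rho(D_{\{P\}})H$ is nonzero, and it is invariant under $\rho(B)$ because $W_{\{P\}}$ is invariant; so it is $H$. Therefore the product of the $D_{\{P\}}$ over $P\in F$ acts nondegenerately. This product lies in $D_F$, so $\rho(D_F)\ne0$. (For $F=\emptyset$ this holds because $D_\emptyset=C_0(\Omega)$ generates $B$ as an ideal.) Thus $\ker\rho$ and $J_A$ contain the same $D_F$, and they are equal by \eqref{generated}.

Finally, the open subsets of $\Prim B$ are the sets $\{J:L\not\subseteq J\}$ with $L$ an ideal of $B$. By \eqref{generated}, the open sets $\{J:D_F\not\subseteq J\}$ form a basis. By \eqref{test}, they correspond exactly to the basic sets $\{A:A\cap F=\emptyset\}$ of $2^\cP$.
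\end{proof}

\begin{remark}
In terms of the generating unitaries $u^x$ and isometries $s_a$ of \cite{CDL}, Lemmas~\ref{formula} and~\ref{sequence} say that
\[
E(t)=\lim_{n\to\infty}s_{1+(n!)^2}^*\,u^{-n!}\;t\;u^{n!}\,s_{1+(n!)^2}\qquad\text{for all }t\in\cT[R].
\]
Both the additive and the multiplicative generators take part in this formula. No such formula can hold for the Bost--Connes algebra, which has one-dimensional representations that do not factor through the expectation \cite[\S2]{LR}.
\end{remark}

\begin{remark}
Trivial stabilizers were used only to see that $\pi_\omega$ is irreducible. By \eqref{generated} and \eqref{test}, the kernel of $\pi_\omega$ is $J_{Z(\omega)}$ for \emph{every} $\omega\in\Omega$, and $J_A$ is generated by the algebras $D_{\{P\}}$ with $P\in A$. In particular $I_A\subseteq I_{A'}$ if and only if $A\subseteq A'$. Descriptions of these ideals by explicit projections are given in \cite[\S3]{Li1} and \cite[\S7]{Bruce}.
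\end{remark}

\end{document}
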